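\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Localization of $BP_*BP$-comodules at a set of heights}
\author{Claude}
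\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a set of chromatic heights and $K(S)$ the wedge of the
corresponding Morava $K$-theories. For finite $S$ and any spectrum $X$, we
build a spectral sequence of $BP_*BP$-comodules converging to
$BP_*(L_{K(S)}X)$, whose $E_2$-term depends only on $BP_*X$. The case
$S=\{0,\dots,n\}$ is due to Hovey and Strickland. For all other finite $S$,
and at every prime, we find horizontal vanishing lines at $E_2$ that are
optimal in terms of the size and the largest element of $S$. We also show
that the theorem fails for every infinite $S$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$ and localize all spectra at $p$. The chromatic method studies
a spectrum by localizing it at the Morava $K$-theories, singly or in
combination. For a nonempty set $S$ of nonnegative integers, put
\[
K(S)=\bigvee_{j\in S}K(j).
\]
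The Bousfield localization $L_{K(S)}$ is the usual $L_n$ when
$S=\{0,\dots,n\}$, and it is harmonic localization when $S$ contains every
height. Every nonzero localization of the category of $E(n)$-local spectra is
$L_{K(S)}$ for some $S\subseteq\{0,\dots,n\}$ \cite[Theorem~6.14]{HS99}. Each
$K(j)$ has an algebraic counterpart, the $BP_*BP$-comodule
$v_j^{-1}BP_*/I_j$, where $I_j=(p,v_1,\dots,v_{j-1})$. So one can ask whether
$BP_*(L_{K(S)}X)$ is computable from the comodule $BP_*X$.

Hovey and Strickland \cite{HS05} showed that it is for $L_n$. They constructed
a spectral sequence of comodules converging to $BP_*(L_nX)$, starting from the
right derived functors $L_n^s$ of a left exact localization of comodules. They
identified $L_n^s$ with \v{C}ech cohomology at $I_{n+1}$, which vanishes unless
$0\le s\le n$. For any other finite $S$ the localization involves completion,
and right derived functors no longer suffice. We define $L_S$ to be Bousfield
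localization at $\bigoplus_{j\in S}v_j^{-1}BP_*/I_j$ in the stable category of
comodules, and we write $L_S^sM$ for the $s$th cohomology comodule of $L_SM$.
Here $s$ may be negative. Our first result extends Theorem~A of \cite{HS05} to
all of these localizations.

\begin{main}\label{main-A}
Let $S$ be finite and let $X$ be any spectrum. There is a natural spectral
sequence of $BP_*BP$-comodules
\[
E_2^{s,t}=(L_S^sBP_*X)_t\Longrightarrow BP_{t-s}(L_{K(S)}X),
\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1}.
\]
It converges strongly, and the filtration of the target is finite. The image of
$BP_*X$ in $E_2^{0,*}$ consists of permanent cycles.
\end{main}

The next theorem says which rows of the $E_2$-term can be nonzero. By a
\textbf{gap} of $S$ we mean a nonnegative integer less than $\max S$ that is
not in $S$.

\begin{main}\label{main-B}
Let $S$ be finite, with largest element $n$ and with $g$ gaps.
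\begin{enumerate}
\item[(1)] If $g=0$, then $L_S^s$ is the functor $L_n^s$ of \cite{HS05}.
\item[(2)] For every comodule $M$ we have $L_S^sM=0$ unless
\[
-g\le s\le n^2+n-g.
\]
\item[(3)] There is a spectrum $X$ with $L_S^{-g}BP_*X\neq0$.
\end{enumerate}
Now suppose $g>0$, and let $e$ be the number of elements of $S$ below the
largest gap.
\begin{enumerate}
\item[(4)] There is a spectrum $X$ with $L_S^{n^2+e}BP_*X\ne0$. In particular,
the upper bound in \textup{(2)} is attained whenever $n-1\notin S$.
\item[(5)] If $p$ is odd and $n-1\in S$, the upper bound in \textup{(2)} is not
attained.
\item[(6)] If $2p-2>n^2$ and the filtered chromatic splitting conjecture holds
at height $n$, then $L_S^s=0$ for $s>n^2+e$.
\end{enumerate}
\end{main}

Thus for $g>0$ neither bound in (2) can be improved as a function of $n$ and
$g$, at any prime. For $K(n)$-localization the exact range is
$-n\le s\le n^2$. The hypothesis of (6) is spelled out in
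Section~\ref{sec-splitting}. For $p>n+1$ it is the main theorem of the recent
preprint \cite{OAI}. Granting that theorem, (4) and (6) determine the last
nonzero $L_S^s$ for every $S$ once $2p-2>n^2$. Nothing outside
Section~\ref{sec-splitting} depends on \cite{OAI}. Unconditionally, we
determine the last nonzero $L_S^s$ when $n-1\notin S$, and when $p$ is odd and
$n-2\notin S$. In the remaining cases with gaps we only have the bounds above.

Theorem~\ref{main-A} holds for no other sets of heights.

\begin{main}\label{main-C}
Let $S$ be infinite. There is a spectrum $X$ such that $BP_*X$ is concentrated
in even degrees and $L_SBP_*X\simeq BP_*X$, but $BP_{-1}(L_{K(S)}X)\ne0$.
Hence no spectral sequence with $E_2^{s,t}=(L_S^sBP_*X)_t$ converges to
$BP_{t-s}(L_{K(S)}X)$.
\end{main}

The closest earlier work is as follows. Barthel, Heard and Valenzuela
\cite{BHV18} recast the results of \cite{HS05} in the stable category and
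extended them to Landweber exact theories. In \cite{BHV20} they studied derived
completion of comodules and observed that it has cohomology in degrees of both
signs. Spectral sequences for the homology of a product or an inverse limit go
back to unpublished work of Hopkins and Sadofsky; see \cite{Hov07,Pet,BP}. In
particular, Barthel and Pstr\k{a}gowski \cite[Theorem~D]{BP} treat the Morava
$E$-homology of $L_{K(n)}S^0$ at all primes and obtain a horizontal vanishing
line on some finite page. This corresponds to $S=\{n\}$ and $X=S^0$, where
Theorem~\ref{main-B} puts the line at $s=n^2$ on the $E_2$-page. Vanishing lines
for the Adams spectral sequence at large primes were found by Hovey and
Sadofsky \cite{HSa} for $S=\{0,\dots,n\}$ and by Heard \cite{Hea} for
intervals. Corollary~\ref{cor-ext} lowers the first of these.

Several of our tools are borrowed. The induction in Section~\ref{sec-LS}
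elaborates the cofiber and telescope argument of \cite[Lemma~1.34]{Rav84}.
Section~\ref{sec-Steinberg} is an algebraic variant of the construction of
J.~Smith that Hopkins and Ravenel used for the smash product theorem
\cite[Chapter~8]{Rav92}. Gross--Hopkins duality was used to study top-degree
cohomology in \cite{CZ}. The spectral sequence itself is built from
Pstr\k{a}gowski's synthetic spectra \cite{Pst}.

\section{The functor $L_S$}\label{sec-LS}

Here we define $L_S$, set up the induction that controls it, and prove
Theorem~\ref{main-B}(1).

Write $A=BP_*$, $\Gamma=BP_*BP$ and $v_0=p$. Comodules are graded
$\Gamma$-comodules. Let $\cD$ be Hovey's stable category of comodules
\cite{Hov04}, in the form given in \cite[Section~4]{BHV18}. It is the
ind-completion of the thick subcategory of the derived $\infty$-category
generated by the comodules that are finitely generated and free over $A$. We
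write $\Sigma^t$ for internal suspension, $[s]$ for the shift of complexes, and
\[
\Ext^{s,t}(Y)=[\Sigma^tA,Y[s]].
\]

We use the following standard properties. The category $\cD$ is presentably
symmetric monoidal, with compact generators $\Sigma^tA$. On underlying
complexes of $A$-modules, $\otimes$ is the derived tensor product. There is a
$t$-structure, compatible with filtered colimits, whose heart is the category
of comodules, and $\cD^+=\bigcup_a\cD^{\ge a}$ is the bounded below derived
category. In particular, an object of $\cD^+$ with no cohomology is zero.
Finally,
\begin{equation}\label{eq-H}
H^s(Y)=\Ext^{s,*}(\Gamma\otimes Y)=\colim_\alpha\Ext^{s,*}(P_\alpha\otimes Y),
\end{equation}
where $P_\alpha$ is the $BP$-homology of the $\alpha$-skeleton of $BP$.

\begin{definition}
Put $F_j=A/I_j$ and $T_j=v_j^{-1}F_j$. The functor $L_S$ is Bousfield
localization of $\cD$ with respect to $\bigoplus_{j\in S}T_j$, and
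$L_S^sM=H^s(L_SM)$. We write $L_{\le n}$ for $L_{\{0,\dots,n\}}$.
\end{definition}

The next two results will also be applied to synthetic spectra, so we prove
them more generally. Let $\cT$ be a presentably symmetric monoidal stable
$\infty$-category with compact unit $\one$, and let $\Sigma$ denote tensoring
with a fixed invertible object. Suppose we have dualizable objects
$F_0=\one,F_1,\dotsc$ and maps $w_j\colon\Sigma^{d_j}F_j\to F_j$ with cofiber
$F_{j+1}$. Put $T_j=w_j^{-1}F_j$, and assume that $T_j\otimes F_{j+1}=0$. Then
$T_i\otimes F_j=0$ for all $i<j$. We define $L_S$ as above. The category $\cD$,
with $w_j=v_j$, is an example.

From now until Section~\ref{sec-infinite}, $S$ is finite, with largest element
$n$ and with $g=n+1-|S|$ gaps.

\begin{lemma}\label{lem-basic}
Let $Z\in\cT$ and $Y=L_SZ$.
\begin{enumerate}
\item[(a)] $F_{n+1}\otimes Y=0$ and $F_n\otimes Y\simeq T_n\otimes Z$.
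\item[(b)] If $j\in S$, there is a fiber sequence
\[
\colim_k\Sigma^{-kd_j}(F_j/w_j^k)\otimes Y[-1]\to F_j\otimes Y\to T_j\otimes Z.
\]
\item[(c)] If $j\notin S$, then $F_j\otimes Y\simeq\lim_k(F_j/w_j^k)\otimes Y$.
\item[(d)] If $\{m,\dots,n\}\subseteq S$, then
$F_m\otimes Y\simeq F_m\otimes L_{\le n}\one\otimes Z$. If also
$F_{n+1}\otimes Z=0$, then $F_m\otimes Z\to F_m\otimes Y$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $F_{n+1}\otimes Y$ is acyclic, and it is local because $F_{n+1}$ is
dualizable. So it is zero, and $w_n$ is invertible on $F_n\otimes Y$. Since
$T_j\otimes Y\simeq T_j\otimes Z$ for $j\in S$, this gives (a). The same
equivalence and the fiber sequence for $F_j\to T_j$ give (b).

The fiber of the map in (c) is the function object from $T'$ to $Y$, where $T'$
is the telescope of the dual of $w_j$ on $DF_j$. It is enough to show that
$T'\otimes T_i=0$ for $i\ne j$. An object annihilates a dualizable $F$ if and
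only if it annihilates $DF$, since $F$ is a retract of $F\otimes DF\otimes F$.
This settles the case $i<j$. By compactness, $w_j\otimes1$ is nilpotent on
$F_j\otimes F_{j+1}$. Dualizing, $T'$ annihilates $DF_{j+1}$, hence $F_{j+1}$,
and hence $T_i$ for $i>j$.

For (d), suppose that $F_{n+1}\otimes C=0$ and $T_j\otimes C=0$ for
$m\le j\le n$. Downward induction shows that
$F_j\otimes C\simeq T_j\otimes C=0$ for these $j$. Apply this to the cofibers of
$Y\to L_{\le n}\one\otimes Y\leftarrow L_{\le n}\one\otimes Z$ and, for the last
statement, of $Z\to Y$.
\end{proof}

Call a class $\cL$ of objects of $\cT$ \textbf{admissible} if it is closed under
$\Sigma^{\pm1}$, extensions and sequential colimits, and contains the limit of
any tower $\dotsb\to Y_1\to Y_0=0$ whose successive fibers lie in $\cL$. Shifts
of admissible classes are admissible. The class $\cD^{\ge a}$ is admissible,
and $\cD^{\ge a}[-1]=\cD^{\ge a+1}$.

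\begin{proposition}\label{prop-induction}
Let $\cL$ be admissible, let $i\le m$, and put $a_j=|S\cap[j,m)|$. Suppose that
$F_m\otimes L_SZ\in\cL$, and that $T_j\otimes Z\in\cL[-a_j]$ for all $j\in S$
with $i\le j<m$. Then $F_i\otimes L_SZ\in\cL[-a_i]$.
\end{proposition}

\begin{proof}
Put $Y=L_SZ$, and assume by downward induction that
$F_{j+1}\otimes Y\in\cL[-a_{j+1}]$. The successive fibers of the tower
$\{(F_j/w_j^k)\otimes Y\}_k$ are suspensions of $F_{j+1}\otimes Y$, so its terms
and its limit lie in $\cL[-a_{j+1}]$. If $j\notin S$, then $a_j=a_{j+1}$ and we
apply Lemma~\ref{lem-basic}(c). If $j\in S$, then $a_j=a_{j+1}+1$ and we apply
Lemma~\ref{lem-basic}(b).
\end{proof}

We return to $\cD$. Let $N^0=A$ and $N^{j+1}=v_j^{-1}N^j/N^j$ be the comodules
of the chromatic resolution. Part (b) of the next lemma is known
\cite{BHV18}, and it gives Theorem~\ref{main-B}(1).

\begin{lemma}\label{lem-local}
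\begin{enumerate}
\item[(a)] If $N$ is a comodule killed by a power of $I_j$, and $v_j$ acts
invertibly on $N$, then $N$ is $T_j$-local.
\item[(b)] If $I^\bullet$ is an injective resolution of a comodule $M$, then
$L_{\le n}M$ is represented by the complex $L_nI^\bullet$ of \cite{HS05}.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may filter $N$ and assume $I_jN=0$. Then
$T_j\otimes N\to H^0(T_j\otimes N)=N$ is a retraction of $N\to T_j\otimes N$.
So any map to $N$ from an acyclic $Z$ factors through $T_j\otimes Z=0$.

For (b), let $C$ be the cofiber of the connecting map $N^{n+1}[-n-1]\to A$.
Then $A\to C$ is a $T_j$-equivalence for $j\le n$, and $F_{n+1}\otimes C=0$.
Lemma~\ref{lem-basic}(d) with $m=0$ gives $L_{\le n}M\simeq C\otimes M$. As a
complex of $A$-modules, $C$ is equivalent to the \v{C}ech complex of $I_{n+1}$.
So $C\otimes I\simeq L_nI$ for injective $I$, by \cite[Theorem~B(1)]{HS05}.
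\end{proof}

\section{A Steinberg comodule}\label{sec-Steinberg}

At small primes the Morava stabilizer groups have infinite cohomological
dimension. In this section we remove that difficulty by tensoring with a
suitable free comodule of finite rank.

For $j\ge1$, let $E_j$ be the Morava $E$-theory of the Honda formal group over
$\F_{p^j}$. Let $\St_j$ be the automorphism group of this formal group, which
is the unit group of its endomorphism ring $\mathcal O_j$, and let
$\G_j=\St_j\rtimes\mathrm{Gal}$. A \textbf{torsion Morava module} is an
$(E_j)_*$-module with a compatible discrete action of $\St_j$, in which each
element is killed by a power of $I_j$. Call a comodule $N$
\textbf{monochromatic of height $j$} if each element is killed by a power of
$I_j$ and $v_j$ acts invertibly. For such $N$, Morava's change of rings theorem
\cite{Dev} says that
\begin{equation}\label{eq-Morava}
\Ext^{s,*}(N)\cong H^s(\G_j,(E_j)_*\otimes_AN)
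=H^s(\St_j,(E_j)_*\otimes_AN)^{\mathrm{Gal}}.
\end{equation}

A torsion-free open subgroup of $\St_j$ has cohomological dimension $j^2$ at $p$
\cite{Laz,Ser}. For $r\ge2$, the group $U=1+p^r\mathcal O_j$ is a Poincar\'e
duality group \cite{Laz}, and the adjoint action of $\St_j$ has determinant one.
So for discrete $p$-torsion modules $V$ there is a natural isomorphism with the
coinvariants,
\begin{equation}\label{eq-top}
H^{j^2}(U,V)\cong V_U,
\end{equation}
and it is compatible with conjugation by $\St_j$.

\begin{proposition}\label{prop-Q}
There is a nonzero comodule $Q$, finitely generated and free over $A$, such that
$H^s(\St_j,Q\otimes_AV)=0$ whenever $1\le j\le n$, $s>j^2$, and $V$ is a torsion
Morava module. If $p>n+1$ we may take $Q=A$.
\end{proposition}

\begin{proof}
Filtering $V$ by the annihilators of the powers of $I_j$, we may assume
$I_jV=0$. Let $G\subset\St_j$ be the group of strict automorphisms. It is a
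normal pro-$p$ subgroup of index prime to $p$, and it acts trivially on
$(E_j)_*/I_j=\F_{p^j}[u^{\pm1}]$. For a comodule $P$, let $\bar P$ be the
representation of $G$ obtained from $P\otimes_A(E_j)_*/I_j$ by setting $u=1$. We
must arrange that $H^s(G,\bar Q\otimes B)=0$ for $s>j^2$ and all discrete
representations $B$ over $\F_{p^j}$. If $p>n+1$, then $G$ is torsion-free and
$Q=A$ will do.

In general, let $P=\widetilde{BP}_*(\mathbb CP^N)$. Then $\bar P$ is dual to
$x\F_{p^j}[x]/(x^{N+1})$, on which $G$ acts by substitution. Choose $N\ge2$ so
large that, for each $j\le n$, the kernel $U$ of this action is torsion-free.
Put $q=p^{n!}$, and let $\nabla$ be the Schur functor of the partition
$(q-1)(N-1,N-2,\dots,1,0)$. This functor preserves finitely generated free
modules and commutes with base change \cite{ABW}, so $Q=\nabla P$ is a comodule.

The representation $\nabla(\F_q^N)$ is the Steinberg module
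\cite[II.3.18]{Jan}, which is nonzero and projective for the finite group
$SL_N(\F_q)$ \cite[Chapter~9]{Hum}. The action on $\bar P\otimes\F_q$ embeds the
$p$-group $G/U$ in $SL_N(\F_q)$. Hence $\bar Q$ is projective for $G/U$, and so
is its tensor product with any representation. The Hochschild--Serre spectral
sequence now gives
\[
H^s(G,\bar Q\otimes B)=\bigl(\bar Q\otimes H^s(U,B)\bigr)^{G/U},
\]
which is zero for $s>j^2$.
\end{proof}

Fix such a $Q$, and let $\cC^{\le d}$ be the class of $Y\in\cD$ with
$\Ext^{s,*}(Q\otimes Y)=0$ for all $s>d$. Note that
$\cC^{\le d}[-1]=\cC^{\le d+1}$.

\begin{lemma}\label{lem-C}
\begin{enumerate}
\item[(a)] The class $\cC^{\le d}$ is admissible.
\item[(b)] If $Y\in\cC^{\le d}$ and $M$ is a comodule, then
$M\otimes Y\in\cC^{\le d}$.
\item[(c)] If $Y\in\cC^{\le d}$, then $H^sY=0$ for $s>d$.
\item[(d)] Suppose that $Y\in\cD^+$, that $H^sY=0$ for $s>d$, and that every
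$H^sY$ is monochromatic of height $j\le n$. Then $Y\in\cC^{\le d+j^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class is closed under suspensions, extensions, cofibers and filtered
colimits. If a tower has its successive fibers in $\cC^{\le d}$, its maps are
surjective on $\Ext^{d,*}(Q\otimes-)$. So the Milnor sequence proves (a).

Every comodule is a filtered colimit of finitely presented ones. By Landweber's
filtration theorem these are iterated extensions of suspensions of the $F_j$,
and each $F_j$ is built from $A$ by cofibers. This proves (b). Taking $M=\Gamma$
and using \eqref{eq-H}, we get $Q\otimes_AH^sY=0$ for $s>d$, which proves (c).

For (d) we may assume that $Y$ is a comodule and $d=0$. If $j>0$, use
\eqref{eq-Morava} and Proposition~\ref{prop-Q}. If $j=0$, use the fact that
rational comodules are injective \cite[Section~2]{HS05}.
\end{proof}

\section{The derived functors of $L_S$}\label{sec-derived}

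We now prove parts (2)--(5) of Theorem~\ref{main-B}. In view of
Lemma~\ref{lem-C}(c), the following theorem contains part (2).

\begin{theorem}\label{thm-vanishing}
Let $M$ be a comodule.
\begin{enumerate}
\item[(a)] $L_SM\in\cD^{\ge-g}$.
\item[(b)] If $\{m,\dots,n\}\subseteq S$ and
$F_m\otimes L_{\le n}A\in\cC^{\le n^2}$, then $L_SM\in\cC^{\le n^2+a}$, where
$a=|S\cap[0,m)|$.
\item[(c)] $L_SM\in\cC^{\le n^2+n-g}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The object $T_j\otimes M$ lies in $\cD^{\ge-j}$. Its cohomology comodules
$\Tor^A_*(T_j,M)$ are monochromatic of height $j$ and lie in nonpositive
degrees, so $T_j\otimes M\in\cC^{\le j^2}$ for $j\le n$.

For (a), apply Proposition~\ref{prop-induction} with $i=0$, $m=n$ and
$\cL=\cD^{\ge-n}$. The hypotheses hold by Lemma~\ref{lem-basic}(a) and because
$a_j\le n-j$, and we have $a_0=n-g$. For (b), Lemmas~\ref{lem-basic}(d)
and~\ref{lem-C}(b) give $F_m\otimes L_SM\in\cC^{\le n^2}$, so we can apply the
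same proposition with $\cL=\cC^{\le n^2}$. Part (c) is the case $m=n$ of (b),
since $F_n\otimes L_{\le n}A=T_n$.
\end{proof}

The next proposition is Theorem~\ref{main-B}(3).

\begin{proposition}
Let $X$ be a $BP$-module with $\pi_*X=v_n^{-1}N^n$. Then $L_S^sBP_*X$ is nonzero
exactly when $s=-g$.
\end{proposition}

\begin{proof}
We have $M=BP_*X\cong\Gamma\otimes v_n^{-1}N^n$. So $T_j\otimes M=0$ for $j<n$,
and $T_n\otimes M$ is a suspension of $\Gamma\otimes T_n[n]$, which lies in
$\cC^{\le-n}$ by \eqref{eq-H}. Proposition~\ref{prop-induction} gives
$L_SM\in\cC^{\le-g}$, and we know that $L_SM\in\cD^{\ge-g}$. Finally,
$L_SM\neq0$ because $T_n\otimes M\ne0$.
\end{proof}

For Theorem~\ref{main-B}(4) we use an infinite sum of comodules coinduced from
smaller and smaller subgroups of $\G_n$. Each summand is local, but the
completion built into $L_S$ lets us add up their top cohomology classes.

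\begin{theorem}\label{thm-sharp}
Suppose $g>0$. Let $\gamma$ be the largest gap, and put $e=|S\cap[0,\gamma)|$.
There is a spectrum $X$ with $L_S^{n^2+e}BP_*X\ne0$.
\end{theorem}

\begin{proof}
Write $E=E_n$. For each $k\ge1$ choose a generalized Moore spectrum $S^0/J_k$
with $BP$-homology $A/J_k$, where $J_k=(v_0^{c_0},\dots,v_{n-1}^{c_{n-1}})$ and
every exponent exceeds $k$ \cite[Section~4]{HS99}. Choose
$U_k=1+p^r\mathcal O_n$ with $r\ge2$ so large that $U_k$ acts trivially on
$P_k\otimes_AE_*/J_k$. Put
\[
X_k=E^{hU_k}\wedge S^0/J_k,\qquad M_k=BP_*X_k,\qquad
M=\bigoplus_kM_k=BP_*\Bigl(\bigvee_kX_k\Bigr),
\]
where $E^{hU_k}$ is the fixed point spectrum of Devinatz and Hopkins \cite{DH}.
The comodule $M_k$ is killed by a power of $I_n$, and $v_n$ acts invertibly on
it because $X_k$ is $E(n)$-local. By \cite{DH},
$E_*\otimes_AM_k\cong\Map(\G_n/U_k,E_*/J_k)$ is coinduced from $U_k$. So
\eqref{eq-Morava}, Shapiro's lemma and \eqref{eq-top} give
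\begin{equation}\label{eq-Mk}
\Ext^{n^2,*}(B\otimes M_k)\cong(B\otimes_AE_*/J_k)_{U_k},
\end{equation}
naturally in the finitely presented comodule $B$. The higher $\Tor$ groups do
not contribute, since $U_k$ has dimension $n^2$.

Put $Y=L_SM$. Each $M_k$ is local by Lemma~\ref{lem-local}(a), so the
projections extend to maps $Y\to M_k$. We have $T_j\otimes M=0$ for $j<n$.
Lemmas~\ref{lem-basic}(d) and~\ref{lem-C} give
$F_{\gamma+1}\otimes Y\simeq F_{\gamma+1}\otimes M\in\cC^{\le n^2}$. Hence
$Y\in\cC^{\le n^2+e}$ by Proposition~\ref{prop-induction}. It remains to show
that $Y$ has cohomology in some degree $\ge n^2+e$.

We first construct a class $y\in\Ext^{n^2,0}(F_\gamma\otimes Y)$. Let $x\in E_0$
be a unit multiple of $v_\gamma$. By Lemma~\ref{lem-basic}(c) and the
equivalence just noted,
$F_\gamma\otimes Y\simeq\lim_r(F_\gamma/v_\gamma^r)\otimes M$. By \eqref{eq-Mk},
\[
\Ext^{n^2,0}\bigl((F_\gamma/v_\gamma^r)\otimes M\bigr)
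=\bigoplus_kE_0/(I_\gamma,J_k,x^r).
\]
The sequence $(x^k)_k$ has finite support in each of these groups, so it defines
an element of their inverse limit. Lift it to $y$ using the Milnor sequence. The
image of $y$ in $\Ext^{n^2,0}(F_\gamma\otimes M_k)=E_0/(I_\gamma,J_k)$ is
congruent to $x^k$ modulo every power of $x$, so it equals $x^k$.

Next we show that $H^{n^2}(N^\gamma\otimes Y)\ne0$. The comodule $N^\gamma$ is a
filtered union of suspensions of the $A/J$, for invariant ideals
$J=(v_0^{b_0},\dots,v_{\gamma-1}^{b_{\gamma-1}})$. A suspension of $F_\gamma$
maps compatibly to all of these, by multiplication by
$\sigma=\prod_iv_i^{b_i-1}$. If $y$ had zero image in
$H^{n^2}(N^\gamma\otimes Y)$, then by \eqref{eq-H} it would have zero image in
$\Ext^{n^2,*}(P_\alpha\otimes A/J\otimes Y)$ for some $\alpha$ and $J$. But if
$k$ exceeds $\alpha$ and all the $b_i$, then \eqref{eq-Mk} identifies its image
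in $\Ext^{n^2,*}(P_\alpha\otimes A/J\otimes M_k)$ with
\[
1\otimes\sigma x^k\in P_\alpha\otimes_AE_*/(J,J_k),
\]
and this is not zero.

Finally, let $h_j$ be the largest $s$ with $H^s(N^j\otimes Y)\ne0$. For
$j<\gamma$, consider the cofiber sequence
\[
N^j\otimes Y\to v_j^{-1}N^j\otimes Y\to N^{j+1}\otimes Y.
\]
The middle term has cohomology $v_j^{-1}H^*(N^j\otimes Y)$, so $h_{j+1}\le h_j$.
If $j\in S$, the middle term is zero, because $v_j^{-1}N^j$ is built from $T_j$
and $T_j\otimes Y\simeq T_j\otimes M=0$. In that case $h_{j+1}=h_j-1$. Therefore
$h_0\ge h_\gamma+e\ge n^2+e$.
\end{proof}

The last result of this section, together with Theorem~\ref{thm-vanishing}(b)
for $m=n-1$, proves Theorem~\ref{main-B}(5).

\begin{proposition}\label{prop-odd}
If $p$ is odd and $n\ge2$, then $F_{n-1}\otimes L_{\le n}A\in\cC^{\le n^2}$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem-basic}(b) and~\ref{lem-local}(a), the object in question is an
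extension of $T_{n-1}$ by $N[-1]$, where
$N=v_n^{-1}A/(I_{n-1},v_{n-1}^\infty)$. Write $E=E_n$ and $V=E_*\otimes_AN$. By
Lemma~\ref{lem-C}(d) and \eqref{eq-Morava}, it is enough to show that
$H^{n^2}(\St_n,Q\otimes_AV)=0$.

Let $U=1+p^2\mathcal O_n$. The kernel of $\Z[\St_n/U]\otimes V\to V$ is a torsion
Morava module. So Proposition~\ref{prop-Q} shows that corestriction from $U$ is
surjective on $H^{n^2}(-,Q\otimes_AV)$. Corestriction is invariant under
conjugation, so by \eqref{eq-top} our group is a quotient of
$(Q\otimes_AV)_{\St_n}$. The comodule $Q$ is filtered by suspensions of $A$,
since its elements of lowest degree are primitive. It therefore suffices to show
that $V_{\St_n}=0$.

By Gross--Hopkins duality \cite{HG,Str}, the Pontryagin dual of
$E_*\otimes_AN^n$ is a suspension of $E_*$, with the action of $\St_n$ twisted by
the reduced norm $\det\colon\St_n\to\Z_p^\times$ or by its inverse. Up to
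suspension, $V$ is the submodule of $E_*\otimes_AN^n$ killed by $I_{n-1}$. So we
must show that
\[
E_*/I_{n-1}=k[[u_{n-1}]][u^{\pm1}],\qquad k=\F_{p^n},
\]
has no nonzero homogeneous element $f$ on which $\St_n$ acts through
$\det^{\pm1}$.

Suppose there is such an $f$, of degree $2t$ and $u_{n-1}$-adic valuation $b$.
The element $v_{n-1}$ is invariant and has valuation one. Thus
\[
\phi=f^{(p-1)(p^{n-1}-1)}/v_{n-1}^{(p-1)t}\in k((u_{n-1}))
\]
is invariant. If $\phi$ has nonzero valuation, then $k((u_{n-1}))$ is finite over
its subfield of invariants, so an open subgroup of $\St_n$ acts trivially on
$k[[u_{n-1}]]$. That subgroup lifts to automorphisms of the universal
deformation over $k[[u_{n-1}]]$. This is impossible: the subgroup spans a
lattice of rank $n^2$ in $\mathcal O_n$, while the deformation has generic height
$n-1$, so its endomorphism ring has rank at most $(n-1)^2$.

Hence $t=b(p^{n-1}-1)$, and $f/v_{n-1}^b$ is a unit of $k[[u_{n-1}]]$. The action
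of $\St_n$ does not change its constant term, so $\det$ is trivial modulo $p$.
Since $\det$ is surjective and $p$ is odd, this is a contradiction.
\end{proof}

\section{The spectral sequence}\label{sec-spectral}

In this section we prove Theorem~\ref{main-A}. The idea is to apply $L_S$ in a
category that interpolates between spectra and $\cD$.

Let $\Syn$ be the category of $p$-local $BP$-based synthetic spectra. There is a
functor $\nu$ from spectra to $\Syn$. We write $\Sigma^tY=\nu S^t\otimes Y$ and
$\Ext^{s,t}(Y)=[\nu S^t,Y[s]]$. We need the following facts from
\cite[Section~4]{Pst}.
\begin{enumerate}
\item[(S1)] $\Syn$ is a presentably symmetric monoidal stable $\infty$-category
with compact unit $\one=\nu S^0$. It has a $t$-structure, compatible with
filtered colimits and with $\Sigma$, whose heart is the category of comodules.
Moreover $H^sY=\colim_\alpha\Ext^{s,*}(\nu BP^{(\alpha)}\otimes Y)$, where
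$BP^{(\alpha)}$ is the $\alpha$-skeleton.
\item[(S2)] The functor $\nu$ is additive, commutes with $\Sigma$, and preserves
those cofiber sequences that are short exact in $BP$-homology.
\item[(S3)] There is a map $\tau\colon\Sigma^{-1}\one[1]\to\one$ such that
$\tau^{-1}\one$ and the cofiber $C\tau$ are commutative algebras. Their symmetric
monoidal module categories are spectra and $\cD$, respectively. The forgetful
functor $\cD\to\Syn$ is $t$-exact and is the identity on hearts, and
$C\tau\otimes\nu X=BP_*X$.
\item[(S4)] The forgetful functor $\Upsilon$ from spectra to $\Syn$ is given by
$\Upsilon X=\tau^{-1}\nu X$. We have $H^s(\Upsilon X)_t=BP_{t-s}X$, and $\nu X$ is
the truncation of $\Upsilon X$ to degrees $s\le0$.
\item[(S5)] If $X$ is a homotopy $BP$-module, then $\Ext^{s,*}(\nu X)=0$ for $s>0$.
\end{enumerate}

Choose generalized Moore spectra $S^0/J(j)$ of type $j$, starting with $S^0$,
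such that each is the cofiber of a self map of the previous one that induces a
power of $v_j$ \cite[Section~4]{HS99}. Put $F_j=\nu(S^0/J(j))$, and let $w_j$ be
$\nu$ of the self map. The object $T_j\otimes F_{j+1}$ vanishes modulo $\tau$ and
after inverting $\tau$, so it is zero. Thus Lemma~\ref{lem-basic} and
Proposition~\ref{prop-induction} apply to $\Syn$.

\begin{lemma}\label{lem-compare}
The forgetful functor $\cD\to\Syn$ commutes with $L_S$. If $X$ is $E(n)$-local,
then $L_S\Upsilon X\simeq\Upsilon L_{K(S)}X$.
\end{lemma}

\begin{proof}
Let $R$ be a commutative algebra in $\Syn$, and put $T=\bigoplus_{j\in S}T_j$. An
$R$-module is $(R\otimes T)$-acyclic if and only if its underlying object is
$T$-acyclic. The free module functor preserves acyclic objects, so the forgetful
functor preserves local objects. Hence it commutes with localization.

For $R=C\tau$ we have $R\otimes T_j=v_j^{-1}A/J(j)$. This has the same acyclic
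objects as $v_j^{-1}A/I_j$. Indeed, the first comodule has a finite filtration by
suspensions of the second, and the second is a retract of their tensor product,
as in the proof of Lemma~\ref{lem-local}(a).

For $R=\tau^{-1}\one$, the module $R\otimes T_j$ is the telescope
$\mathrm{Tel}_j$, whose $K(i)$-homology is nonzero exactly when $i=j$. So
$L_{K(S)}X$ is local for $\bigvee_{j\in S}\mathrm{Tel}_j$. Let $C$ be the fiber of
$X\to L_{K(S)}X$. For $j\in S$, the spectrum $\mathrm{Tel}_j\wedge C$ is
$E(n)$-acyclic, and it is $E(n)$-local by the smash product theorem. So it is zero.
\end{proof}

The convergence of the spectral sequence rests on the next proposition.

\begin{proposition}\label{prop-convergence}
Let $X$ be $E(n)$-local, and put $Y=L_S\nu X$.
\begin{enumerate}
\item[(a)] The map $H^s(Y)_t\to BP_{t-s}(L_{K(S)}X)$ is an isomorphism for
$s\le-g$.
\item[(b)] $H^sY=0$ for $s\gg0$.
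\end{enumerate}
\end{proposition}

\begin{proof}
The cofiber $C$ of $\nu X\to\Upsilon X$ lies in $\Syn^{\ge1}$, so
$T_j\otimes C\in\Syn^{\ge1-j}$. As in Theorem~\ref{thm-vanishing}(a), it follows
that $L_SC\in\Syn^{\ge1-g}$. Together with Lemma~\ref{lem-compare} and (S4), this
proves (a).

For (b), let $\mathcal N$ be the class of all spectra $X$ with
$H^s(L_S\nu X)=0$ for $s\gg0$. It is closed under suspensions and retracts. Given
a cofiber sequence $X'\to X\to X''$, the cofiber of $\nu X'\to\nu X$ maps to
$\nu X''$. By (S4), the cofiber of that map lies in the heart. By
Lemma~\ref{lem-compare} and Theorem~\ref{thm-vanishing}, $L_S$ takes an object of
the heart to an object with bounded cohomology. Hence $\mathcal N$ is a thick
subcategory.

By the theorem of Hopkins and Ravenel \cite[Chapter~8]{Rav92}, every $E(n)$-local
spectrum lies in the thick subcategory generated by the homotopy $BP$-modules. So
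it suffices to show that such a module $X$ is in $\mathcal N$. Let $\cL$ be the
class of $Z\in\Syn$ with $\Ext^{s,*}(Z)=0$ for $s>0$. It is admissible, by the
proof of Lemma~\ref{lem-C}(a). It contains $\nu X$ by (S5), and therefore contains
each $T_j\otimes\nu X$. Proposition~\ref{prop-induction} gives
$\Ext^{s,*}(L_S\nu X)=0$ for $s>n$. Each $\nu BP^{(\alpha)}$ is an iterated
extension of suspensions of $\one$, so $H^s(L_S\nu X)=0$ for $s>n$ by (S1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-A}]
The kernel and cokernel of $BP_*X\to BP_*L_nX$ are killed by
$E(n)_*\otimes_A(-)$. So they are $v_j$-torsion for all $j\le n$
\cite[Section~1]{HS05}, and $L_S$ annihilates them. Thus replacing $X$ by $L_nX$
changes neither $L_SBP_*X$ nor $L_{K(S)}X$, and we may assume that $X$ is
$E(n)$-local.

Put $Y=L_S\nu X$. Since $L_S$ is exact and commutes with $\Sigma$,
Lemma~\ref{lem-compare} gives $C\tau\otimes Y\simeq L_SBP_*X$. Let
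$D_2^{s,t}=H^s(Y)_t$ and $E_2^{s,t}=(L_S^sBP_*X)_t$. The cofiber sequence for
$\tau$ yields an exact couple of comodules
\[
\dotsb\to D_2^{s+1,t+1}\xrightarrow{\tau}D_2^{s,t}\to E_2^{s,t}\to
D_2^{s+2,t+1}\to\dotsb,
\]
which is natural in $X$. By Proposition~\ref{prop-convergence}, $D_2^{s,t}$ is zero
for $s\gg0$ and is $BP_{t-s}(L_{K(S)}X)$ for $s\le-g$. So the associated spectral
sequence converges strongly, with a finite filtration. The map
$BP_*X\to E_2^{0,*}$ factors through $H^0(\nu X)\to D_2^{0,*}$, so its image
consists of permanent cycles.
\end{proof}

\section{Comparison with chromatic splitting}\label{sec-splitting}

We now prove Theorem~\ref{main-B}(6), by using the spectral sequence to turn
topological information into algebraic information.

Hopkins' chromatic splitting conjecture \cite{Hov95} predicts a wedge
decomposition of $L_{n-1}L_{K(n)}S^0$. By the \textbf{filtered chromatic splitting
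conjecture} at height $n$ we mean the following weaker statement.
\begin{quote}
The spectrum $L_{n-1}L_{K(n)}S^0$ has a finite filtration whose quotients are
$L_{n-1}S^0_p$ and the spectra $\Sigma^{-d(B)}L_{n-\max B}S^0_p$. Here $B$ runs
over the nonempty subsets of $\{1,\dots,n\}$, and $d(B)=\sum_{i\in B}(2i-1)$.
\end{quote}
This is the statement established for $p>n+1$ in the preprint \cite{OAI}. We keep
it as an explicit hypothesis.

\begin{theorem}\label{thm-splitting}
Suppose that $2p-2>n^2$ and that the filtered chromatic splitting conjecture
holds at height $n$. Then $F_m\otimes L_{\le n}A\in\cC^{\le n^2}$ for $1\le m\le n$.
\end{theorem}

Theorem~\ref{main-B}(6) follows by taking $m$ to be one more than the largest gap
in Theorem~\ref{thm-vanishing}(b).

\begin{proof}
Put $Y=L_{\{n\}}A$. Since $F_n\otimes Y=T_n$, Proposition~\ref{prop-induction}
gives $F_j\otimes Y\in\cD^{\ge0}\cap\cC^{\le n^2}$ for all $j\le n$.

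Fix $j$ with $1\le j<n$. We claim that $H^s(T_j\otimes Y)=0$ for $s>(n-j)^2$. Let
$X=S^0/J$ be a generalized Moore spectrum of type $j$. The comodule $A/J$ is
dualizable in $\cD$ and is filtered by suspensions of $F_j$. So the spectral
sequence for $BP_*(L_{K(n)}X)$ has $E_2^{s,*}=H^s(A/J\otimes Y)$, which vanishes
unless $0\le s\le n^2$. The category $\cD$ splits into blocks according to
internal degree modulo $2p-2$, and $L_{\{n\}}$ preserves these. Thus $E_2^{s,t}=0$
unless $2p-2$ divides $t$. Since $2p-2>n^2$, the spectral sequence collapses.

Now $v_j^{-1}BP_*(X\wedge L_iS^0_p)$ is $v_j^{-1}A/J$ if $i\ge j$ and is zero
otherwise. So only the subsets $B\subseteq\{1,\dots,n-j\}$ contribute to
$v_j^{-1}BP_*(L_{K(n)}X)$. This module is therefore concentrated in degrees
congruent to $-d$ modulo $2p-2$, with $0\le d\le(n-j)^2$. It follows that
$v_j^{-1}H^s(A/J\otimes Y)=0$ for $s>(n-j)^2$. The kernel of $A/J\to F_j$ is also
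filtered by suspensions of $F_j$. Hence, in the top nonzero degree $s$ of
$T_j\otimes Y$, the map $v_j^{-1}H^s(A/J\otimes Y)\to H^s(T_j\otimes Y)$ is
surjective. This proves the claim.

Let $C$ be the cofiber of $L_{\le n}A\to Y$. It is $L_{\le n}$-local, and
$F_n\otimes C=0$. For $m\le j<n$, the claim and Lemma~\ref{lem-C}(d) give
$T_j\otimes C\in\cC^{\le(n-j)^2+j^2}$. Moreover
\[
(n-j)^2+j^2=n^2-2j(n-j)\le n^2-1-(j-m).
\]
Apply Proposition~\ref{prop-induction} to $L_{\le n}$ and the class
$\cL=\cC^{\le n^2-1-(n-m)}$, descending from $n$ to $m$. We get
$F_m\otimes C\in\cC^{\le n^2-1}$. Since $F_m\otimes Y\in\cC^{\le n^2}$, the theorem
follows.
\end{proof}

For $p>n+1$, Hovey and Sadofsky \cite[Theorem~5.1]{HSa} obtained the vanishing
line $s=n^2+n$ for $\Ext$ over $E(n)_*E(n)$. Our results lower it.

\begin{corollary}\label{cor-ext}
Let $n\ge2$ and $p>n+1$, and let $N$ be an $E(n)_*E(n)$-comodule. Then
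$\Ext^{s,*}_{E(n)_*E(n)}(E(n)_*,N)=0$ for $s>n^2+n-1$. Under the hypotheses of
Theorem~\ref{thm-splitting}, these groups vanish for $s>n^2+1$.
\end{corollary}

\begin{proof}
The functor $E(n)_*\otimes_A(-)$ is exact and essentially surjective, it preserves
injectives, and its composite with its right adjoint is $L_n$
\cite[Sections~1 and~2]{HS05}. Write $N=E(n)_*\otimes_AM$. By
Lemma~\ref{lem-local}(b), the groups in question are $\Ext^{s,*}(L_{\le n}M)$. Take
$Q=A$ and apply Theorem~\ref{thm-vanishing}(b), either with $m=n-1$ and
Proposition~\ref{prop-odd}, or with $m=1$ and Theorem~\ref{thm-splitting}.
\end{proof}

\section{Infinite sets of heights}\label{sec-infinite}

It remains to prove Theorem~\ref{main-C}. The counterexample is a wedge of
spectra, each having a homotopy class of high Adams--Novikov filtration that lies
far from every nonzero internal degree of $\Ext$. These spectra are homotopy fixed
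points for actions of $\Z^r$ on Morava $K$-theory.

Let $1\le r\le n$, and write $E=E_n$. The group $\St_n$ acts on $E$ by maps of
commutative ring spectra \cite{GH}, and it contains the unit group of the Witt
ring $\mathbb W=W(\F_{p^n})$. Let $\mu\subset\mathbb W^\times$ be the group of
$(p^n-1)$st roots of unity. Let $\Delta\cong\Z^r$ be generated by part of a
$\Z_p$-basis of $1+p^2\mathbb W\cong\Z_p^n$. Then $\Delta$ acts on $R=E^{h\mu}$. The
sequence $p,v_1,\dots,v_{n-1}$ is regular in $R_*=E_*^\mu$, with quotient
$\F_{p^n}[v_n^{\pm1}]$, and $\Delta$ acts trivially on this quotient.

\begin{lemma}\label{lem-K}
There is a $\Delta$-equivariant $R$-module $K$, with an equivariant $R$-module map
$R\to K$ that induces $R_*/I_n\cong K_*$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the space of $R$-modules $K$ under $R$ with $R_*/I_n\cong K_*$.
It contains the Koszul module $K_0=R/(p,v_1,\dots,v_{n-1})$. This is obtained from
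$R$ by attaching cells of dimensions $\sum_{i\in B}(2p^i-1)$, for nonempty
$B\subseteq\{0,\dots,n-1\}$. These dimensions lie between $1$ and $2(p^n-1)-n$, and
the only $1$-cell is attached by $p$.

Any $K\in\mathcal G$ has $pK_0'=0$, where $K_0'=\pi_0K$, and has $\pi_tK=0$ for
$0<t<2(p^n-1)$. So the space of maps $K_0\to K$ under $R$ is nonempty and
$(n-1)$-connected, and each such map is an equivalence. Hence $\mathcal G$ is
$n$-connected. Since $B\Delta$ is a torus of dimension $r\le n$, the action of
$\Delta$ on $\mathcal G$ has a homotopy fixed point.
\end{proof}

\begin{lemma}\label{lem-fixed}
The comodule $M=BP_*(K^{h\Delta})$ is evenly graded and $T_n$-local, and
$\Ext^{s,t}(M)=0$ unless $2(p^n-1)$ divides $t$.
\end{lemma}

\begin{proof}
Since $K$ is a homotopy $BP$-module, $BP_*K$ is the extended comodule
$\Gamma\otimes_AK_*$. It is evenly graded and killed by $I_n$, and $v_n$ acts
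invertibly on it.

We claim that $H^s(\Delta,BP_*K)=0$ for $s>0$. The functor $E_*\otimes_A(-)$ is exact
and faithful on monochromatic comodules of height $n$, so we may replace $BP_*K$ by
$E_*K=(E_*E/I_n)^\mu$. This is the module of locally constant functions from
$\G_n/\mu$ to $E_*/I_n$, with $\Delta$ acting by translation \cite{DH}. The closure
$\Z_p^r$ of $\Delta$ acts freely on $\G_n/\mu$. So, as a $\Delta$-module, $E_*K$ is a
sum of copies of $C(\Z_p,\F_p)^{\otimes r}$, where $C$ denotes locally constant
functions. The difference operator $f(x)\mapsto f(x+1)-f(x)$ is surjective on
$C(\Z_p,\F_p)$, and the claim follows from the K\"unneth formula.

Homotopy fixed points for $\Delta$ form a finite limit, so $M=(BP_*K)^\Delta$. Thus $M$
is even, and it is local by Lemma~\ref{lem-local}(a). The Koszul complex of $\Delta$
resolves $M$ by finite sums of copies of $\Gamma\otimes_AK_*$. Hence $\Ext^{s,t}(M)$ is
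a subquotient of a sum of copies of $\pi_tK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-C}]
For each $k\ge1$ choose $n_k\in S$ with $n_k\ge2k+1$. Apply the construction above
with $n=n_k$ and $r=2k+1$, and put
\[
X_k=\Sigma^{2k}K^{h\Delta},\qquad X=\bigvee_kX_k,\qquad M_k=BP_*X_k.
\]
By Lemma~\ref{lem-fixed}, $BP_*X$ is even, each $M_k$ is $L_S$-local, and
$\Ext^{s,t}(M_k)=0$ for $|t|<2k$. So the map $\bigoplus_kM_k\to\prod_kM_k$ in $\cD$ is
an isomorphism on every $\Ext^{s,t}$, and is therefore an equivalence. Products of
local objects are local, so $L_SBP_*X\simeq BP_*X$.

Let $Z$ be the cofiber of $\bigvee_kX_k\to\prod_kX_k$. Consider the equivariant
truncation maps $K\leftarrow\tau_{\ge0}K\to H\F_{p^{n_k}}$. After applying
$\Sigma^{2k}(-)^{h\Delta}$, they become isomorphisms on $\pi_t$ for each fixed $t$ once
$k$ is large, because $K$ has period $2(p^{n_k}-1)$. So $Z$ is unchanged if we replace
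$X_k$ by $\Sigma^{2k}(H\F_{p^{n_k}})^{h\Delta}$. The action on this Eilenberg--Mac Lane
spectrum is trivial, since it is trivial on $\pi_0$. Thus the replacement is an
$H\F_p$-module whose lowest homotopy group is $\F_{p^{n_k}}$, in degree $2k-r=-1$. It
follows that $Z$ is an $H\F_p$-module with lowest homotopy group
\[
\pi_{-1}Z=\prod_k\F_{p^{n_k}}\Big/\bigoplus_k\F_{p^{n_k}}\ne0.
\]

In particular $Z$ is $K(S)$-acyclic. Each $X_k$ is $K(n_k)$-local, so
$L_{K(S)}X=\prod_kX_k$. The composite
\[
\pi_{-1}\prod_kX_k\to\pi_{-1}Z\xrightarrow{\ \cong\ }BP_{-1}Z
\]
is surjective, and it factors through $BP_{-1}(L_{K(S)}X)$. Hence
$BP_{-1}(L_{K(S)}X)\ne0$, whereas the proposed $E_2$-term is zero in odd total degrees.
\end{proof}

\end{document}
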